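\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}\newcommand{\fn}{\mathfrak n}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\bk}{\mathbf k}\newcommand{\bl}{\mathbf l}\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}\newcommand{\bp}{\mathbf p}\newcommand{\bs}{\mathbf s}
\newcommand{\rK}{\mathrm K}\newcommand{\rL}{\mathrm L}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\res}{res}

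\title{Intertwining Operators for Arbitrary Summands of\\ Holomorphic Discrete Series Representations, and Their Poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(G,G_1)$ be a symmetric pair of holomorphic type and $\cH$ any holomorphic discrete series representation of $G$. We write down all $G_1$-intertwining embeddings and projections between $\cH$ and its irreducible summands, with no multiplicity-free assumption, and continue them meromorphically as operators on spaces of holomorphic functions. When $\cH$ is of scalar type, we express every embedding as an integral over a real bounded symmetric domain, and determine all its poles and their exact orders by an explicit quotient of Gamma functions.

\medskip\noindent
\emph{Key words:} branching laws; holographic operators; symmetry breaking operators; Jordan algebras.

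\noindent\emph{Mathematics Subject Classification:} 22E45; 43A85; 17C30.
\end{abstract}

\section{Introduction}

Our aim is to give formulas for the operators that decompose a holomorphic discrete series representation under a symmetric subgroup, valid for every summand, and to find the poles of these operators.

Let $(G,G_1)$ be a symmetric pair of holomorphic type, with bounded symmetric domains $D_1\subset D$ in $\fp_1^+\subset\fp^+=\fp_1^+\oplus\fp_2^+$. A holomorphic discrete series representation $\cH_\lambda(D,V)$ restricts to a discrete sum of representations $\cH_\lambda(D_1,W)$, one for each $\tilde K_1$-summand $W$ of the space $\cP(\fp_2^+,V)$ of $V$-valued polynomials \cite{JV,K1}. The last stage of Kobayashi's program \cite{K2} asks for the embeddings $\cF^\uparrow$ (\emph{holographic operators}) and the projections $\cF^\downarrow$ (\emph{symmetry breaking operators}).

Nakahama \cite{N1} expressed the symbols of both operators as weighted Bergman inner products. Apart from the cases of multiplication operators, he evaluated the symbol of $\cF^\uparrow$ when $G$ is simple, $\dim V=1$, and $\cH_\lambda(D_1,W)$ is multiplicity-free under $K_1$ or satisfies a related orthogonality condition. His formula for $(E_{7(-25)},U(1)\times E_{6(-14)})$ rests on a conjecture, and his analytic continuation theorem needs additional hypotheses. Projections have been studied in \cite{PZ,KP1,N2,N3,N4,OV}, and both operators for certain pairs of rank three in \cite{N5}. For embeddings, Kobayashi--Pevzner \cite{KP2} found an integral over a segment for tensor products of $SL(2,\R)$. Nakahama \cite{N6} recently extended it to tensor products for groups of tube type, covering all summands when both factors are of scalar type.

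We obtain three results. First, for all pairs, all $V$ and all $W$, the symbol of the embedding attached to $\rK\colon W\to\cP(\fp_2^+,V)$ is
\[
F^\uparrow(w)=\sum_{l\ge0}\ \sum_{W_1,\dots,W_l}
\frac{P_{W_l}N_\lambda(w)\cdots P_{W_1}N_\lambda(w)\,\rK}{\delta_\lambda(W_l,W)\cdots\delta_\lambda(W_1,W)} .
\]
Here $N_\lambda(w)$ is multiplication by an explicit polynomial of degree two, the $P_{W_i}$ are isotypic projections, and $\delta_\lambda$ is a difference of Casimir eigenvalues. A similar finite sum gives $\cF^\downarrow$ (Theorem~\ref{series}). With no further hypothesis, these operators continue meromorphically in $\lambda$ as continuous operators between the spaces of all holomorphic functions (Theorem~\ref{continuation}).

Second, let $\dim V=1$, so that $W=\cP_\bk(\fp_2^+)$ for a partition, or a pair of partitions, $\bk$. For all pairs, of tube type or not, and all $\bk$, we have
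\[
(\cF^\uparrow_\lambda f)(x_1+ge)=\frac1{c_\bk(\lambda)}\int_B\Delta^\lambda(e+u)\,f\big(x_1+gu;\,g(e-u^2)\big)\,d\mu(u).
\]
Here $e$ is a maximal tripotent of $\fp_2^+$, $g\in K_1^\C$, $B$ is a real bounded symmetric domain, and $c_\bk$ is an explicit product (Theorem~\ref{integral}).

Third, still for $\dim V=1$, we find a product $\gamma_\bk$ of Gamma functions such that $(c_\bk/\gamma_\bk)\cF^\uparrow_\lambda$ is entire and, for simple $G$, nowhere zero (Theorem~\ref{poles}). This gives every pole of $\cF_\lambda^\uparrow$ with its exact order. For $\dim V>1$ we only bound the set of poles, and their exact orders remain open.

The Casimir recursion behind the first result is a classical device, used for Harish-Chandra series and, in a geometric setting, by \v{C}ap--Sou\v{c}ek \cite{CS}. Averaging to obtain invariant functionals on highest weight modules appears in \cite{Kr}. The integral defining $c_\bk$ is a $c$-function of the kind evaluated by Kr\"otz--\'Olafsson \cite{KO}; for tensor products see also \cite[Section 5]{N6}. We include a short direct evaluation. Extrema of $k_a+k_b$ over $a+b=\mathrm{const}$, which enter $\gamma_\bk$, also occur in the pole estimates for projections in \cite{N3}.

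Section~\ref{s2} fixes the notation, and Section~\ref{s3} treats general $V$. Section~\ref{s4} prepares the Jordan algebras needed for scalar type. The integral formula is proved in Section~\ref{s5} and the poles are determined in Section~\ref{s6}. In Section~\ref{s7} we prove the conditional formula of \cite{N1} for $E_{7(-25)}$.

\section{Preliminaries for the general formulas}\label{s2}

\subsection{Setting}

Up to local isomorphism and trivial or compact factors, a symmetric pair of holomorphic type is a product of pairs of two kinds, and we treat these. In the \emph{simple case}, $\fg$ is simple of Hermitian type, and the involution $\sigma$ commutes with the Cartan involution and fixes the center of $\fk$. In the \emph{tensor case}, $\fg=\fg_0\oplus\fg_0$ with $\fg_0$ simple of Hermitian type, and $\sigma$ is the flip.

Write $\fg^\C=\fp^+\oplus\fk^\C\oplus\fp^-$, and let $Z\in\fk_1^\C$ act on $\fp^\pm$ by $\pm1$. Let $\fp_1^\pm$ and $\fp_2^\pm$ be the eigenspaces of $\sigma$ for $+1$ and $-1$, and assume $\fp_2^+\ne0$. Put $\{x,y,x'\}=[[x,y],x']$ and $Q(x)y=\frac12\{x,y,x\}$. A bar denotes conjugation with respect to $\fg$. We normalize the invariant form by $(c|\bar c)=1$ for primitive tripotents $c\in\fp^+$, and use the same form on $\fg_1^\C$.

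In the simple case let $\lambda\in\C$ and $\lambda_*=\lambda$. In the tensor case let $\lambda=(\lambda_L,\lambda_R)\in\C^2$ and $\lambda_*=(\lambda_L+\lambda_R)/2$. Let $(x|y)_\lambda$ be $(x|y)$ multiplied on each simple factor by the corresponding parameter, and define the character $\chi^\lambda$ of $\tilde K$ by $d\chi^\lambda([x,y])=(x|y)_\lambda$.

Fix an irreducible unitary representation $(\tau,V)$ of $\tilde K$ and put $\tau_\lambda=\tau\otimes\chi^{-\lambda}$. The group $\tilde G$ acts on $\cO_\lambda(D,V)=\cO(D,V)$, and $a\in\fp^+$, $l\in\fk^\C$, $y\in\fp^-$ act by
\begin{equation}\label{action}
-\partial_a,\qquad d\tau_\lambda(l)-\partial_{[l,x]},\qquad \partial_{Q(x)y}-d\tau_\lambda([x,y]).
\end{equation}
Similarly $\cO_\lambda(D_1,W)$ is defined with the fiber $W\otimes\chi^{-\lambda}|_{\tilde K_1}$. Put $\cE=\cP(\fp_2^+,V)=\bigoplus_m\cE_m$, graded by degree. The $\tilde K_1$-types of different $\cE_m$ are distinguished by $Z$.

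We call $\lambda$ \emph{discrete} if $\cO_\lambda(D,V)$ contains a holomorphic discrete series representation $\cH_\lambda(D,V)$, that is, a nonzero weighted Bergman space. All large real $\lambda$ are discrete. For discrete $\lambda$ we use the following known facts (\cite[Section 8]{K1}, \cite[Section 3]{N1}). The restriction of $\cH_\lambda(D,V)$ is the Hilbert sum of the holomorphic discrete series representations $\cH_\lambda(D_1,W)$, where $W$ runs over the summands of $\cE$. Each $\cP(\fp_1^+,W)$ is generated by the constants under $\fp_1^-$. Each $\rK\in\Hom_{\tilde K_1}(W,\cE)$ extends uniquely from the constants to a bounded intertwining operator.

\subsection{The Casimir element}

Let $\{p_a\}$ be an orthonormal basis of $\fp_1^+$. Half of the Casimir element of $\fg_1$ is
\[
\cC=\omega+\sum_a\bar p_ap_a,\qquad \omega=\tfrac12\Big(\mathrm{Cas}_{\fk_1}+\sum_a[p_a,\bar p_a]\Big).
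\]
On a $\tilde K_1$-type of highest weight $\Lambda$, $\omega$ acts by $\frac12(\Lambda|\Lambda+2\varrho)$. Here $\varrho$ is half the sum of the positive roots of $\fg_1$, the roots of $\fp_1^+$ being positive. Let $\omega_\lambda(W)$ be the value on $W\otimes\chi^{-\lambda}$. Since $d\chi^\lambda=\lambda_*(Z|\cdot)$ on $\fk_1$, for $W\subset\cE_k$ and $W'\subset\cE_m$ we have
\begin{equation}\label{delta}
\delta_\lambda(W',W):=\omega_\lambda(W')-\omega_\lambda(W)=\omega_0(W')-\omega_0(W)+\lambda_*(m-k).
\end{equation}
For $w\in\fp_1^-$ define a multiplication operator on $\cE$ by
\[
N_\lambda(w)=(Q(x_2)w|w)-d\tau_\lambda([x_2,w]).
\]
For a power series $F(w)$, the operator $F(\partial_1)$ is defined by $F(\partial_1)e^{(x_1|w)}=F(w)e^{(x_1|w)}$.

\begin{Lemma}\label{casimir}
\begin{enumerate}
\item[(1)] $\cC$ acts on $\cP(\fp_1^+,W)$ by $\omega_\lambda(W)$.
\item[(2)] If $\lambda$ is discrete, $W\subset\cE$, and $W'$ occurs in $\cP(\fp_1^+,W)$ in positive degree, then $\omega_\lambda(W')>\omega_\lambda(W)$.
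\item[(3)] $\cC$ acts on $\cP(\fp^+,V)=\cP(\fp_1^+,\cE)$ by $\omega_\lambda-N_\lambda(\partial_1)$, where $\omega_\lambda$ acts on the values in $\cE$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The operator $\cC-\omega_\lambda(W)$ kills the constants, preserves degrees and commutes with derivatives. Hence it vanishes, by induction on the degree.

(2) By unitarity and (1), $\langle(\omega-\omega_\lambda(W))f,f\rangle=\sum_a\|\partial_{p_a}f\|^2$.

(3) We have $Q(x)y=Q(x_1)y+\{x_1,y,x_2\}+Q(x_2)y$. So $y\in\fp_1^-$ acts as in the module with fiber $\cE$, plus the term $\partial_{Q(x_2)y}-d\tau_\lambda([x_2,y])$. The actions of $\fk_1$ and $\fp_1^+$ are those of that module. Now apply (1) to each summand of $\cE$.
\end{proof}

\section{Intertwining operators for arbitrary minimal $K$-types}\label{s3}

\subsection{Differential expression}

Let $W$ be a $\tilde K_1$-type of $\cE_k$, and let $\rK\in\Hom_{\tilde K_1}(W,\cE)$ and $\rL\in\Hom_{\tilde K_1}(\cE,W)$. Write $P_{W'}$ for the isotypic projections of $\cE$, and put
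\begin{align}
F^\uparrow(w)&=\sum_{l\ge0}\sum_{W_1,\dots,W_l}\frac{P_{W_l}N_\lambda(w)\cdots P_{W_1}N_\lambda(w)\,\rK}{\prod_i\delta_\lambda(W_i,W)},\label{up}\\
F^\downarrow(w)&=\sum_{l\ge0}\sum_{W_1,\dots,W_l}\frac{\rL\,N_\lambda(w)P_{W_1}\cdots N_\lambda(w)P_{W_l}}{\prod_i\delta_\lambda(W_i,W)}.\label{down}
\end{align}
The $W_i$ run over the types of $\cE$, and terms with zero numerator are omitted. The first sum is finite in each degree in $w$, and the second is finite.

\begin{Theorem}\label{series}
Let $\lambda$ be discrete. Then no denominator in \eqref{up} or \eqref{down} vanishes, and
\[
\cF_\lambda^\uparrow=F^\uparrow(\partial_1)\colon\cP(\fp_1^+,W)\to\cP(\fp_1^+,\cE),\qquad
\cF_\lambda^\downarrow=F^\downarrow(\partial_1)\colon\cP(\fp_1^+,\cE)\to\cP(\fp_1^+,W)
\]
intertwine the $(\fg_1,\tilde K_1)$-actions. All intertwining operators between these modules arise in this way.
\end{Theorem}

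\begin{proof}
The intertwining operator extending $\rK$ commutes with derivatives along $\fp_1^+$. Hence it equals $F(\partial_1)$ for a formal series $F=\sum F_n$ with $F_0=\rK$. The map $f\mapsto(F_n(\partial_1)f)(0)$, on polynomials of degree $n$, is $\tilde K_1$-equivariant. So $F_n$ takes values in $\cE_{k+n}$, and only in types that occur in degree $n$ in $\cP(\fp_1^+,W)$. The same holds for the numerators in \eqref{up} and their partial products. On these types $\omega_\lambda-\omega_\lambda(W)$ is positive for $n>0$, by Lemma~\ref{casimir}(2). Commutation with $\cC$ gives
\begin{equation}\label{recursion}
(\omega_\lambda-\omega_\lambda(W))F(w)=N_\lambda(w)F(w).
\end{equation}
This determines $F_n$ from $F_{n-1}$ and $F_{n-2}$, and iteration gives \eqref{up}.

Summing these operators over a decomposition of $\cE$, we get an intertwining operator $\Phi$ from the module with fiber $\cE$ to $\cP(\fp^+,V)$. It preserves the total degree, and $\Phi-1$ raises the degree in $x_2$. Thus $\Phi$ is bijective, and the intertwining operators to $\cP(\fp_1^+,W)$ are the maps $\rL\Phi^{-1}$. The symbol $F$ of such a map satisfies $F_0=\rL$ and $F(\omega_\lambda-\omega_\lambda(W))=FN_\lambda$. For $n>0$, $F_n$ vanishes on a type $W'$ unless $W$ occurs in degree $n$ in $\cP(\fp_1^+,W')$, and in that case $\delta_\lambda(W',W)<0$. Iteration gives \eqref{down}.
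\end{proof}

\subsection{Analytic continuation}

The coefficients of these operators are rational in $\lambda$, so they intertwine for generic complex $\lambda$. The operator $\cF^\downarrow_\lambda$ is a differential operator of finite order followed by restriction, so it extends to $\cO_\lambda(D,V)$. For $\cF^\uparrow_\lambda$ we have the following.

\begin{Theorem}\label{continuation}
$\cF_\lambda^\uparrow$ extends to a family of continuous $\tilde G_1$-intertwining operators $\cO_\lambda(D_1,W)\to\cO_\lambda(D,V)$, meromorphic on the whole parameter space. Its denominators are locally polynomials in $\lambda_*$. It is holomorphic wherever $\cP(\fp_1^+,W)$ is irreducible. Away from the poles, for $f\in\cO(D_1,W)$, the series $\sum_nF_n^\uparrow(\partial_1)f$ converges to $\cF_\lambda^\uparrow f$ locally uniformly on
\[
\{x_1+x_2 : x_1+tx_2\in D\text{ for all }|t|\le1\}.
\]
\end{Theorem}

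\begin{proof}
Fix a discrete parameter $\mu$ and a bounded open set $U$ of parameters. All norms are those of $\cH_\mu(D,V)$, and constants are uniform on $U$.

Let $\cH^{(m)}$ be the sum of the images of the operators $\cF_\mu^\uparrow$ attached to the summands of $\cE_m$. These graded subspaces are mutually orthogonal, and $\bigoplus_{j\ge m}\cH^{(j)}$ consists of the polynomials vanishing to order $m$ on $\fp_1^+$. Let $f$ be homogeneous of degree $n$, and let $\lambda\in U$ be generic. Write $g=\cF^\uparrow_\lambda f=\sum_{m\ge k}g_m$ with $g_m\in\cH^{(m)}$. Then $g_k=\cF_\mu^\uparrow f$.

Let $E_2$ be the Euler operator in $x_2$, and let $\cC_\mu$ be the action of $\cC$ at the parameter $\mu$. By Lemma~\ref{casimir} and \eqref{delta},
\[
(\cC_\mu-\omega_\mu(W)+S)g=0,\qquad S=(\lambda_*-\mu_*)(E_2-k)-(x_2|\partial_1)_{\lambda-\mu}.
\]
Multiplication by a coordinate is bounded on $\cH_\mu(D,V)$. A partial derivative has norm $O(n+1)$ in degree $n+k$, by the identity in the proof of Lemma~\ref{casimir}(2) applied to $\fg$. Hence $S$ has norm $O(n+1)$ in this degree.

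The operator $S$ preserves the filtration by order of vanishing, and acts on its $m$th quotient by $(\lambda_*-\mu_*)(m-k)$. Therefore
\[
\big(\cC_\mu-\omega_\mu(W)+(\lambda_*-\mu_*)(m-k)\big)g_m=-\mathrm{pr}_m\,S(g_k+\dots+g_{m-1}),
\]
where $\mathrm{pr}_m$ is the orthogonal projection onto $\cH^{(m)}$. The operator on the left is normal, with eigenvalues $\delta_\lambda(W',W)$ for $W'\subset\cE_m$. Since $Z$ acts on $\cE_m$ by a constant minus $m$, the highest weight of $W'$ has length at least a positive multiple of $m$ for large $m$. So there is $m_0$ such that $|\delta_\lambda(W',W)|\ge m^2/C$ for $m\ge m_0$.

Let $b(\lambda_*)$ be the product of the $\delta_\lambda(W',W)$ with $k<m<m_0$. Induction on $m$ gives
\[
\|b(\lambda_*)g\|\le C(n+1)^{m_0}\prod_{m\ge1}\Big(1+\frac{C(n+1)}{m^2}\Big)\|g_k\|
\le C'e^{C'\sqrt n}\sup_{D_1}|f|.
\]
Here we used $\prod(1+a/m^2)\le e^{\pi\sqrt a}$ and the boundedness of $\cF_\mu^\uparrow$.

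Now let $f=\sum f_n\in\cO(D_1,W)$ and $r<1$, and choose $r'<1$ with $r<r'^2$. Cauchy's estimate gives $\sup_{D_1}|f_n|\le r'^{-n}\sup_{r'D_1}|f|$. Homogeneity gives $\sup_{rD}|g|\le C(r/r')^n\|g\|$ for $g$ of degree $n+k$. Thus $\sum_nb\,\cF^\uparrow_\lambda f_n$ converges uniformly for $(\lambda,x)\in U\times rD$, and is bounded by $C\sup_{r'D_1}|f|$. This proves the meromorphic continuation. The intertwining property extends by density of the polynomials, and then to the connected group.

The series in the statement is the Taylor series of $t\mapsto(\cF_\lambda^\uparrow f)(x_1+tx_2)$, evaluated at $t=1$. This holds for polynomials, hence for all $f$, and gives the convergence.

Finally suppose that $\cP(\fp_1^+,W)$ is irreducible at $\lambda^0$. Each homogeneous part then has a basis of vectors $y_1\cdots y_nv$ with $y_i\in\fp_1^-$ and $v\in W$, and this remains a basis near $\lambda^0$. The images $y_1\cdots y_n\rK v$ are polynomial in $\lambda$, so there is no pole at $\lambda^0$.
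\end{proof}

\section{Preliminaries for scalar type}\label{s4}

From now on $\tau$ is trivial, $W=\cP_\bk(\fp_2^+)$ is a Hua--Kostant--Schmid summand, and $\rK$ is the inclusion. We write $\cF_\lambda=\cF_\lambda^\uparrow$, and regard $f\in\cP(\fp_1^+,W)$ as a function $f(x_1;x_2)$. For Euclidean Jordan algebras we refer to \cite{FK}; $L$ and $P$ denote the multiplication and the quadratic representation.

\subsection{The Jordan algebra attached to the pair}

Fix a maximal tripotent $e$ of $\fp_2^+$. Its $K_1^\C$-orbit is dense in $\fp_2^+$. The Peirce $2$-space of $e$ in $\fp^+$ is the complexification of a Euclidean Jordan algebra $\fn$ with unit $e$, which is simple in the simple case. Let $d$ be the Peirce constant of its simple factors.

The map $\alpha=-\sigma$ is an automorphism of $\fn$. Its fixed algebra is $\fn_2=\fn\cap\fp_2^+$, and its $(-1)$-eigenspace is $\fn_1=\fn\cap\fp_1^+$. Restriction maps $\cP_\bk(\fp_2^+)$ onto $\cP_\bk(\fn_2)$. Let $M$ be the identity component of the group of automorphisms of $\fn$ commuting with $\alpha$. Since derivations are inner, $M$ induces all of $\mathrm{Aut}(\fn_2)_0$. So $\cP_\bk(\fn_2)$ contains a unique $M$-invariant $\phi_\bk$ with $\phi_\bk(e)=1$.

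Take a Jordan frame $e_1,\dots,e_r$ of $\fn_2$, ordered by simple factors. Let $\Delta_\bs$ be its generalized power function, let $\fn=\bigoplus_{i\le j}\fn_{ij}$ be the Peirce decomposition, and put $d_{ij}=d_{ji}=\dim(\fn_1\cap\fn_{ij})$. Let $\varepsilon$ be the rank of $e_i$ in $\fn$. Since $\fn_2\cap\fn_{ii}=\R e_i$, every element of $\fn_{ii}$ satisfies a quadratic equation, so $\varepsilon\le2$. If $\fn_1\ne0$, there are four types.
\begin{itemize}
\item[(I)] $\fg$ is simple and $\fn_2$ is not. Then $\fn_2$ is the sum of the Peirce subalgebras of two complementary idempotents, of ranks $r'\le r''$ \cite[Section 2.3]{N2}. We have $\varepsilon=1$, $d_{ij}=d$ for $i\le r'<j$, and $d_{ij}=0$ within each factor. We write $\bk=(k_1,\dots,k_{r'};l_1,\dots,l_{r''})$.
\item[(II)] $\fg$ and $\fn_2$ are simple and $\varepsilon=1$. Then $d_{ii}=0$, and $d_{ij}=d'>0$ is constant for $i<j$.
\item[(III)] $\fg$ and $\fn_2$ are simple and $\varepsilon=2$. Then $d_{ii}=d+1$. For $i<j$ we have $d_{ij}=2d$, because $\dim\fn_{ij}=4d$ and a nonzero element of $\fn_1\cap\fn_{ii}$ exchanges the two eigenspaces of $\alpha$ in $\fn_{ij}$.
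\item[(T)] The tensor case. Then $\varepsilon=2$, $d_{ii}=1$, and $d_{ij}=d$ for $i<j$.
\end{itemize}
For example, $(Sp(s,\R),U(s',s''))$ is of type (I) with $d=1$. The pair $(SU(s,s),SO^*(2s))$ is of type (II) with $d'=1$, and $(Sp(s,\R),Sp(s',\R)\times Sp(s'',\R))$ is of type (III) with $d=1$.

\subsection{A beta integral}

Let $\Omega$ be the symmetric cone of $\fn$. Put $\eta_j=d_{jj}+\frac12\sum_{l\ne j}d_{jl}$ and
\[
B=\{u\in\fn_1: e+u\in\Omega\},\qquad d\mu(u)=\Delta_{-\eta}(e-u^2)\,du .
\]
An element $h$ of the triangular group of $\fn_2$ acts on $\fn$, commutes with $\alpha$, and has determinant $\Delta_\eta(he)$ on $\fn_1$. Consequently $\Delta_\eta(z)=\det(P(z)|_{\fn_1})^{1/2}$.

\begin{Proposition}[cf.\ \cite{KO}]\label{beta}
For large $\operatorname{Re}s_i$,
\[
\int_B\Delta_\bs(e-u^2)\,d\mu(u)=\mathrm{const}\cdot\prod_{i\le j}\frac{\Gamma(E_{ij}+1)}{\Gamma(E_{ij}+1+d_{ij}/2)},
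\]
where $E_{ii}=s_i-d_{ii}-\frac12\sum_{l<i}d_{il}$ and, for $i<j$,
\[
E_{ij}=s_i+s_j-d_{ii}-\tfrac12\sum_{l\le j,\,l\ne i}d_{il}-\tfrac12\sum_{l\le i}d_{jl}.
\]
\end{Proposition}

\begin{proof}
We use induction on $r$, for an arbitrary $(\fn,\alpha)$. Put $q=e-e_1$, and mark the objects of its Peirce subalgebra by a prime. Decompose $u=t_1+b+u''$ with $t_1\in\fn_{11}$, $b\in\bigoplus_{j>1}\fn_{1j}$ and $u''\in\fn'$. For $v\in\fn_1\cap\bigoplus_j\fn_{1j}$ define $|v|$ by $P(e_1)v^2=|v|^2e_1$.

If $u\in B$, then $|t_1|<1$. Write $b=(1-|t_1|^2)^{1/2}w$. The Schur complement of $e+u$ is
\[
x'=q+u''-P(b)(e_1+t_1)^{-1}=g+(u''+P(w)t_1),\qquad g=q-P(w)e_1 ,
\]
and $g$ is its $\fn_2$-component. The element $p=P(w)e_1$ satisfies $p^2=|w|^2p$ and $P(p)\fn_2\subset\R p$. For $w\ne0$ it is therefore $|w|^2$ times a primitive idempotent of $\fn_2$. Apply this to the partial sums of $w=\sum_{j>1}w_j$, with $w_j\in\fn_{1j}$. We find that the principal minors of $g$ are $1-\sum_{l\le j}|w_l|^2$.

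Put $w_j=(1-\sum_{l<j}|w_l|^2)^{1/2}t_j$. Then $u\in B$ if and only if all $|t_j|<1$ and $x'=h(q+u')$ with $u'\in B'$, where $h$ is the triangular element with $hq=g$. Moreover $\Delta'_{\bs}(g)=\prod_{j>1}(1-|t_j|^2)^{s_j}$ and $du''=\Delta'_{\eta'}(g)\,du'$.

The $\fn_2$-component of $(e+u)^{-1}$ is $(e-u^2)^{-1}$, and $P(q)(e+u)^{-1}=x'^{-1}$. Hence the Schur complement of $e-u^2$ is $h(q-u'^2)$. The first minor of $e-u^2$ is $\prod_j(1-|t_j|^2)$. Collecting the Jacobians, we obtain
\[
\Delta_\bs(e-u^2)\,d\mu(u)=\prod_{j\ge1}(1-|t_j|^2)^{E_{1j}}dt_j\cdot\Delta'_{\tilde\bs}(q-u'^2)\,d\mu'(u'),\qquad \tilde s_j=s_j-\tfrac12d_{1j}.
\]
Integrate over the unit balls $|t_j|<1$, of dimensions $d_{1j}$, and apply the induction hypothesis.
\end{proof}

Let $\Delta^\lambda$ be the product of the determinants of the simple factors of $\fn$, raised to the corresponding parameters. For $f\in\cP(\fp_1^+,W)$ put
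\[
I_\lambda(f)=\int_B\Delta^\lambda(e+u)f(u;e-u^2)\,d\mu(u).
\]
By $M$-invariance, $I_\lambda(v)=c_\bk(\lambda)v(e)$ for constants $v\in W$, and we can compute $c_\bk$ by taking $v=\Delta_\bk$.

In the simple case $\Delta(e+u)=\Delta(e-u)$, so Proposition~\ref{beta} applies with $s_i=k_i+\varepsilon\lambda/2$. In type (T) we take $s_i=k_i+\lambda_*$, and there is an extra factor $(\Delta_L/\Delta_R)(e+u)^\theta$ with $\theta=(\lambda_L-\lambda_R)/2$. This factor is multiplicative under Schur complements and invariant under $h$. So it only inserts $((1+t_1)/(1-t_1))^\theta$ at each step of the induction. Normalizing $du$ suitably, we get
\begin{align*}
\text{(I)}\quad c_\bk&=\prod_{a\le r',\,b\le r''}\frac{\Gamma(\lambda+k_a+l_b+1-\frac d2(a+b))}{\Gamma(\lambda+k_a+l_b+1-\frac d2(a+b-1))},\\
\text{(II)}\quad c_\bk&=\prod_{a<b}\frac{\Gamma(\lambda+k_a+k_b+1-\frac{d'}2(a+b-1))}{\Gamma(\lambda+k_a+k_b+1-\frac{d'}2(a+b-2))},\\
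\text{(III)}\quad c_\bk&=\prod_a\frac{\Gamma(\lambda+k_a-da)}{\Gamma(\lambda+k_a-da+\frac{d+1}2)}\prod_{a<b}\frac{\Gamma(2\lambda+k_a+k_b-d(a+b))}{\Gamma(2\lambda+k_a+k_b-d(a+b-1))},\\
\text{(T)}\quad c_\bk&=4^{r\lambda_*+|\bk|}\,\Gamma_\bk(\lambda_L)\Gamma_\bk(\lambda_R)\frac{\prod_{a<b}\Gamma(2\lambda_*+k_a+k_b-\frac d2(a+b-1))}{\prod_{a\le b}\Gamma(2\lambda_*+k_a+k_b-\frac d2(a+b-2))},
\end{align*}
where $\Gamma_\bk(z)=\prod_{a}\Gamma(z+k_a-\frac d2(a-1))$. If $\fn_1=0$, then $B$ is a point and $c_\bk=1$.

\section{Integral expression for scalar type}\label{s5}

\begin{Theorem}\label{integral}
Let the real parts of the parameters be large. For every $\bk$, $f\in\cP(\fp_1^+,W)$, $x_1\in\fp_1^+$ and $g\in K_1^\C$,
\[
(\cF_\lambda f)(x_1+ge)=\frac1{c_\bk(\lambda)}\int_B\Delta^\lambda(e+u)\,f\big(x_1+gu;\,g(e-u^2)\big)\,d\mu(u).
\]
The formula holds for $f\in\cO(D_1,W)$ whenever $x_1+ge\in D$ and $x_1+g\overline B\subset D_1$.
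\end{Theorem}

\begin{proof}
The last statement follows from the first by Theorem~\ref{continuation}. By equivariance and analytic continuation we may assume that $x_1=0$, $g=1$, and $\lambda$ is large and real.

For $y\in\fp_1^-$ put $X_y=y+Q(e)y\in\fg_1^\C$. Its vector field vanishes at $e$. So, by \eqref{action}, the functional $\ell(f)=(\cF_\lambda f)(e)$ satisfies
\begin{equation}\label{functional}
\ell(X_yf)=(e|y)_\lambda\,\ell(f).
\end{equation}
Since $\fp_1^-$ generates the module from $W$, induction on the degree shows that a solution of \eqref{functional} is determined by its values on $W$. On $W$ we have $I_\lambda=c_\bk\ell$. It remains to verify \eqref{functional} for $I_\lambda$.

If $y$ lies in the Peirce $1$- or $0$-space of $\bar e$, then $\{x,y,x'\}=0$ and $(x|y)_\lambda=0$ for all $x,x'\in\fn$. Both sides of \eqref{functional} then vanish.

So let $y=\bar a$ with $a\in\fn_1$, and consider the vector field $\xi(u)=P(u)a-a$ on $\fn_1$. The Jordan identities $\{u,y,e\}=2ua$ and $\{u,y,u^2\}=2u\cdot P(u)a$ give $\partial_\xi(e-u^2)=\{u,y,e-u^2\}$. Hence
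\[
(X_yf)(u;e-u^2)=\big(\partial_\xi+(u|y)_\lambda\big)\big[f(u;e-u^2)\big].
\]
The operator $\{u,y,\cdot\}$ lies in the structure algebra of $\fn$ and commutes with $\alpha$. Since $\Delta_\eta(z)=\det(P(z)|_{\fn_1})^{1/2}$, we get
\[
\partial_\xi\log\Delta_\eta(e-u^2)=\operatorname{tr}\big(\{u,y,\cdot\}|_{\fn_1}\big)=\operatorname{div}\xi .
\]
Thus $\xi$ preserves $d\mu$. Also $(P(u)-1)(e+u)^{-1}=u-e$, so $\partial_\xi\log\Delta^\lambda(e+u)=(u-e|y)_\lambda$. Integration by parts, with no boundary terms for large $\lambda$, now gives \eqref{functional}.
\end{proof}

\section{Poles of $\cF_\lambda$ and their orders}\label{s6}

Define
\begin{align*}
\text{(I)}\quad\gamma_\bk&=\prod_{t=r''+1}^{r'+r''}\Gamma\Big(\lambda+1-\tfrac d2t+\max_{a+b=t}(k_a+l_b)\Big),\\
\text{(II)}\quad\gamma_\bk&=\prod_{r<t<2r,\ t\text{ odd}}\Gamma\Big(\lambda+1-\tfrac{d'}2(t-1)+\max_{a+b=t}(k_a+k_b)\Big),\\
\text{(III)}\quad\gamma_\bk&=\prod_{t=r+1}^{2r}\Gamma\Big(\lambda-\tfrac d2t+\max_{a+b=t}\Big\lceil\frac{k_a+k_b}2\Big\rceil\Big),\\
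\text{(T)}\quad\gamma_\bk&=\Gamma_\bk(\lambda_L)\Gamma_\bk(\lambda_R),
\end{align*}
and put $\gamma_\bk=1$ if $\fn_1=0$.

\begin{Theorem}\label{poles}
For every $\bk$,
\[
\tilde\cF_\lambda=\frac{c_\bk(\lambda)}{\gamma_\bk(\lambda)}\,\cF_\lambda\colon\ \cO_\lambda(D_1,\cP_\bk(\fp_2^+))\longrightarrow\cO_\lambda(D)
\]
is an entire family of continuous $\tilde G_1$-intertwining operators. In the simple case it is nonzero for every $\lambda\in\C$. In the tensor case its zero set is discrete in $\C^2$. Thus the polar divisor of $\cF_\lambda$ equals the zero divisor of the entire function $c_\bk/\gamma_\bk$.
\end{Theorem}

For example, take $(Sp(4,\R),Sp(2,\R)\times Sp(2,\R))$ and $\bk=(2,0)$, a summand which is not multiplicity-free. Then $\gamma_\bk/c_\bk=2(\lambda+1)\Gamma(\lambda+\frac12)\Gamma(\lambda-1)$. The poles are simple, and lie at $1,0,-2,-3,\dots$ and at $-\frac12,-\frac32,\dots$.

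By Theorem~\ref{continuation}, the Laurent coefficients of $\cF_\lambda$ are continuous operators. By translation invariance and the density of $K_1^\C e$, each is determined by the values $(\cF_\lambda f)(e)=I_\lambda(f)/c_\bk$ for polynomial $f$. So we must find the poles of $I_\lambda$. If $\fn_1=0$ there are none, and we exclude this case.

Until Section~\ref{tensor} we are in the simple case. We fix $\lambda^0$, and write $\ord$ for the order of the pole at $\lambda^0$, counted negatively for a zero. Our goal is
\begin{equation}\label{goal}
\max_f\ord I_\lambda(f)=\max_{\bm\supset\bk}\ord c_\bm=\ord\gamma_\bk ,
\end{equation}
where $\supset$ is the componentwise order. We shall use Upmeier's theorem \cite{U}: \emph{the ideal generated by $\cP_\bk$ is $\bigoplus_{\bm\supset\bk}\cP_\bm$}.

\subsection{Reduction to a symmetric cone}

Choose a maximal family of primitive idempotents $f_1,\dots,f_\rho$ of $\fn$ such that all the $f_i$ and $\alpha f_i$ are mutually orthogonal. Put $q_0=e-\sum(f_i+\alpha f_i)$. The Peirce subalgebra of $q_0$ meets $\fn_1$ trivially. Indeed, $\alpha$ exchanges the positive and negative spectral idempotents of any element of $\fn_1$, so a nonzero element would allow us to enlarge the family.

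Let $A$ be the Peirce subalgebra of $\sum f_i$. It is simple of rank $\rho$, and we write $1$ for its unit and $\phi_\bn^A$ for its spherical polynomials. Put
\[
\iota(y)=y+\alpha y+q_0\in\fn_2\quad(y\in A),\qquad\res v=v\circ\iota .
\]
Since $P(\iota z)\iota(y)=\iota(P(z)y)$, the space $\res\cP_\bk(\fn_2)$ is stable under the structure group of $A$. Write it as $\bigoplus_{\bn\in S(\bk)}\cP_\bn(A)$.

\begin{Lemma}\label{expansion}
There are real constants $\kappa$ and $\kappa'>\frac d2(\rho-1)$ such that, with
\[
\beta_\bn(\lambda)=\prod_{i=1}^\rho\frac{\Gamma(x_i)}{\Gamma(x_i+\kappa')},\qquad x_i=\lambda+\kappa+n_i-\tfrac d2(i-1),
\]
the following hold.
\begin{enumerate}
\item[(1)] $c_\bk=\sum_{\bn\in S(\bk)}a_\bn\beta_\bn$ with constants $a_\bn>0$.
\item[(2)] Each $I_\lambda(f)$ is a finite linear combination, with constant coefficients, of functions $\beta_\bn$ such that $\bn$ contains an element of $S(\bk)$.
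\end{enumerate}
\end{Lemma}

\begin{proof}
The Lie algebra $\mathrm{Lie}(M)\oplus L(\fn_1)$ is reductive, and this is a Cartan decomposition. Let $u_t=\sum t_i(f_i-\alpha f_i)$. On the Peirce space joining two eigenvalues $s,s'$ of $u_t$, the operator $(\operatorname{ad}L(u_t))^2$ equals $(s-s')^2/4$. So the $u_t$ form a Cartan subspace, and the roots proportional to $t_i\pm t_j$ have multiplicity $d$. The other roots are proportional to the $t_i$. In particular the Weyl group contains all permutations.

We apply the polar integration formula \cite[Chapter I, Theorem 5.17]{H} and substitute $y_i=1-t_i^2$. For an $M$-invariant polynomial $\Psi$ this gives
\[
\int_B\Delta^\lambda(e+u)\Psi(u)\,d\mu=C\int_{[0,1]^\rho}\psi(y)\prod_iy_i^{\lambda-\kappa_1}(1-y_i)^{\kappa_2}\prod_{i<j}|y_i-y_j|^d\,dy ,
\]
with $C>0$, $\kappa_1$ real and $\kappa_2\ge-\frac12$. Here $\psi(y)$ is the average of $\Psi(u_t)$ over the signs of the $t_i$. For $\psi=\phi^A_\bn$ the right side is a positive multiple of $\beta_\bn$, by the beta integral of $A$ \cite[Theorem VII.1.7]{FK}, with $\kappa'=\kappa_2+1+\frac d2(\rho-1)$.

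(1) Restrict the Fischer reproducing kernel of $\cP_\bk(\fn_2)$ by $\iota$ in both variables. The result is a reproducing kernel of $\res\cP_\bk(\fn_2)$, invariant under the compact group generated by the $P(\exp iz)$, $z\in A$. So it is a combination, with positive coefficients, of the kernels of the $\cP_\bn(A)$, $\bn\in S(\bk)$. Setting the second variable equal to $1$, we see that $\res\phi_\bk$ is a combination of the $\phi^A_\bn$, $\bn\in S(\bk)$, with positive coefficients. Since $e-u_t^2=\iota(\sum y_if_i)$, this proves (1). It also shows that $S(\bk)$ does not change if some $f_i$ are replaced by $\alpha f_i$.

(2) The $M$-average of $f(u;e-u^2)$ has the form $\Psi(u)=\sum p_j(u)v_j(e-u^2)$, with polynomials $p_j$ and $v_j\in\cP_\bk(\fn_2)$. For $y\in A$ near $0$ put $z=(1-y)^{1/2}$. Then
\[
\Psi(z-\alpha z)=\sum p_j(z-\alpha z)\,(\res v_j)(y).
\]
This function of $y$ is analytic, and it is $\mathrm{Aut}(A)_0$-invariant because derivations of $A$ lift to $\mathrm{Lie}(M)$. Its homogeneous components lie in the graded ideal generated by $\res\cP_\bk(\fn_2)$. Hence its Taylor series involves only $\phi_\bn^A$ with $\bn$ containing an element of $S(\bk)$. The same holds for each choice between $f_i$ and $\alpha f_i$. Averaging over these choices on diagonal elements gives the polynomial $\psi$, and (2) follows.
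\end{proof}

\subsection{Comparison with the functions $c_\bm$}

The positive sum in Lemma~\ref{expansion}(1) may suffer cancellation at a pole. We show that this is avoided by enlarging $\bk$. Fix $1\le j\le\rho$ and put $|\bn|_j=n_j+\dots+n_\rho$. We need two facts.
\begin{enumerate}
\item[(a)] The least order of vanishing of elements of $\cP_\bn(A)$ at $f_1+\dots+f_{j-1}$ is $|\bn|_j$.
\item[(b)] Suppose $|\bp|_j=1$, $n_j\le\nu$ and $n_\rho<\nu$. Then $\cP_\bp(A)\cP_\bn(A)$ contains some $\cP_{\bn'}(A)$ with $n'_j\le\nu$.
\end{enumerate}
For (a), note that the $i$th principal minor vanishes to order at least $i-j+1$ at every point of rank $j-1$. For $i\ge j-1$ equality holds at the given point. The translates of the conical polynomial $\Delta_\bn$ span $\cP_\bn(A)$, and (a) follows.

For (b), split $\bn=(\bn^1,\bn^2)$ after the $(j-1)$st entry. Let $y'$ be the Schur complement of $y$ in the Peirce subalgebra $A'$ of $f_j+\dots+f_\rho$, so that $\Delta_\bn(y)=\Delta_{\bn^1}(y)\Delta_{\bn^2}(y')$. Applying the structure group of $A'$, we get $\cP_\bn(A)\supset\Delta_{\bn^1}\cdot\cP_{\bn^2}(A')$, and likewise for $\bp$. Add a box to $\bn^2$ in its first row of length less than $\nu$, and call the result $\bn^3$. By Upmeier's theorem, $\cP_{(1)}(A')\cP_{\bn^2}(A')$ contains $\Delta_{\bn^3}$. So the product in (b) contains the conical polynomial $\Delta_{(\bn^1+\bp^1,\bn^3)}$.

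\begin{Lemma}\label{extremal}
Suppose that some $\bn\in S(\bk)$ has $n_j\le\nu$. Then there is $\bm\supset\bk$ such that $S(\bm)$ contains elements with $n_j\le\nu$, and all such elements satisfy $n_j=\dots=n_\rho=\nu$.
\end{Lemma}

\begin{proof}
Among the $\bm\supset\bk$ for which such elements exist, choose one that maximizes
\[
w(\bm)=\min\{|\bn|_j:\bn\in S(\bm),\ n_j\le\nu\}\le(\rho-j+1)\nu .
\]
Suppose that this inequality is strict.

Let $z_0=\iota(f_1+\dots+f_{j-1})$, and choose a primitive idempotent $c\le f_j+\alpha f_j$ of $\fn_2$. In the simple factor of $\fn_2$ containing $c$, take the minor belonging to the component of the idempotent $z_0+c$. Let $\mathcal T$ be the module it generates under the structure group of $\fn_2$. All of $\mathcal T$ vanishes at $z_0$ for reasons of rank, while the minor equals $s$ at $z_0+s(f_j+\alpha f_j)$. By (a), every component $\cP_\bp(A)$ of $\res\mathcal T$ has $|\bp|_j\ge1$, and one has $|\bp|_j=1$.

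By (b), $\mathcal T\cdot\cP_\bm(\fn_2)$ has a component $\cP_{\bm'}(\fn_2)$, with $\bm'\supset\bm$, such that $S(\bm')$ contains an element $\bn'$ with $n'_j\le\nu$. Any such $\bn'$ occurs in $\res\mathcal T\cdot\cP_\bn(A)$ for some $\bn\in S(\bm)$. Then $\bn\subset\bn'$, so $n_j\le\nu$, and (a) gives $|\bn'|_j\ge|\bn|_j+1$. Hence $w(\bm')>w(\bm)$, a contradiction.
\end{proof}

\begin{Proposition}\label{first}
The first equality in \eqref{goal} holds.
\end{Proposition}

\begin{proof}
If $\bm\supset\bk$, then $\phi_\bm=\sum p_iv_i$ with polynomials $p_i$ and $v_i\in\cP_\bk(\fn_2)$. So $c_\bm=I_\lambda(f)$ for any $f$ restricting to $\sum p_i(e-u^2)v_i$. This gives the inequality $\ge$.

Let $o(\bn)=\ord\prod_i\Gamma(x_i)$, which does not increase when $\bn$ is enlarged. Let $o^*$ be its maximum on $S(\bk)$. By Lemma~\ref{expansion}(2), $\ord I_\lambda(f)\le o^*$ for all $f$. It remains to find $\bm\supset\bk$ with $\ord c_\bm=o^*$. If $o^*=0$, add a large integer to all entries of $\bk$.

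Otherwise take $\bn\in S(\bk)$ with $o(\bn)=o^*$. Let $j$ be the first index for which $x_j\in\Z_{\le0}$ at $\lambda^0$. Define the integer $\nu\ge n_j$ by $\lambda^0+\kappa+\nu=\frac d2(j-1)$. Then
\[
o^*=\#\{i: j\le i\le\rho,\ d(i-j)\text{ is even}\}.
\]
Take $\bm$ as in Lemma~\ref{extremal}, and consider the terms of Lemma~\ref{expansion}(1) for $c_\bm$.

A term with $n_j>\nu$ has $x_1,\dots,x_j>0$ at $\lambda^0$, so its order is less than $o^*$. Every other term has $n_j=\dots=n_\rho=\nu$. Its factors with $i<j$ are positive at $\lambda^0$. The product of its factors with $i\ge j$ is the same for all these terms. That product has order exactly $o^*$, because $x_i+\kappa'=\kappa'-\frac d2(i-j)>0$ at $\lambda^0$. Since all $a_\bn$ are positive, $\ord c_\bm=o^*$.
\end{proof}

\subsection{Counting the poles}

\begin{Proposition}\label{second}
The second equality in \eqref{goal} holds.
\end{Proposition}

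\begin{proof}
For a set $X$ of index pairs $(a,b)$, let $X_t$ be the subset with $a+b=t$. Consider the products $\prod_tG_t$, where
\[
G_t=\frac{\prod_{X_t}\Gamma(\lambda+h_t+n_{ab})}{\prod_{Y_{t+1}}\Gamma(\lambda+h_t+n_{ab})},
\]
for the following data.
\[
\begin{array}{c|c|c|c|c}
 &X&Y&n_{ab}&h_t\\\hline
\text{(I)}&a\le r',\ b\le r''&a\le r',\ b\le r''&k_a+l_b&1-dt/2\\
\text{(II)}&a<b\le r&a<b\le r&k_a+k_b&1-d'(t-1)/2\\
\text{(III)}&a\le b\le r&a<b\le r&\lceil(k_a+k_b)/2\rceil&-dt/2\\
\text{(III$'$)}&a<b\le r&a\le b\le r&\lfloor(k_a+k_b)/2\rfloor&(1-dt)/2
\end{array}
\]
In types (I) and (II) the product is $c_\bk$. In type (III), the duplication formula shows that $c_\bk$ is a constant times the product of the expressions given by the last two rows.

Order $X_t\cup Y_{t+1}$ by $b-a$. Its elements then alternate between the two sets. The neighbors of $(a,b)\in X_t$ are among $(a+1,b)$ and $(a,b+1)$, where the integer $n$ is no larger. Let $T$ be the set of $t$ with $|X_t|=|Y_{t+1}|+1$. For (III$'$) it is empty. In the other three rows it is the index set in the definition of $\gamma_\bk$, and
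\[
\gamma_\bk=\prod_{t\in T}\Gamma\big(\lambda+h_t+\max_{X_t}n_{ab}\big).
\]

If $t\notin T$, we can match the elements of $X_t$ injectively with neighbors. If $t\in T$, we can do so after removing any one element, and we remove one with maximal $n_{ab}$. Each matched quotient of Gamma functions is a polynomial. Hence $c_\bk/\gamma_\bk$ is entire for every $\bk$. Since $\gamma_\bm/\gamma_\bk$ is a polynomial for $\bm\supset\bk$, we get $\ord c_\bm\le\ord\gamma_\bk$.

If $\ord\gamma_\bk=0$, equality holds for large $\bm$. Otherwise let $t_0\in T$ be the first index whose factor has a pole at $\lambda^0$, and put $\nu=-\lambda^0-h_{t_0}\ge\max_{X_{t_0}}n_{ab}$. Then
\[
\ord\gamma_\bk=\#\{t\in T: t\ge t_0,\ h_t-h_{t_0}\in\Z\}.
\]
Define $\bm\supset\bk$ as follows, taking the unspecified initial entries large.
\begin{itemize}
\item In type (I), keep the $l_b$, and put $m_a=\nu-l_{t_0-a}$ for $a\ge t_0-r''$.
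\item In types (II) and (III), put $m_a=k_a$ for $a>t_0/2$, and $m_a=\varepsilon\nu-k_{t_0-a}$ for $t_0-r\le a<t_0/2$. If $t_0$ is even, which occurs only in type (III), put $m_{t_0/2}=\nu$.
\end{itemize}
For this $\bm$ we have $n_{ab}\ge\nu$ when $a+b\le t_0$, and $n_{ab}\le\nu$ when $a+b\ge t_0$.

For $t<t_0$ all arguments in $G_t$ are therefore positive at $\lambda^0$. For $t\ge t_0$ they are at most $\frac12$ and mutually congruent modulo $\Z$. So $\ord G_t=|X_t|-|Y_{t+1}|$ if they are integers, and $\ord G_t=0$ otherwise. For $t\ge t_0$ this difference is $1$ when $t\in T$ and $0$ otherwise; in row (III$'$) it is always $0$. Summing over $t$ gives $\ord c_\bm=\ord\gamma_\bk$.
\end{proof}

This proves \eqref{goal}, and with it Theorem~\ref{poles} in the simple case.

\subsection{The tensor case}\label{tensor}

Here $\fn=\fn_0\oplus\fn_0$, and $B$ is the set $\{y\in\fn_0: 0<y<1\}$ up to an affine change of variable. Up to a nowhere vanishing entire factor,
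\[
I_\lambda(f)=\int_{0<y<1}\Delta(y)^{\lambda_L-\eta_1}\Delta(1-y)^{\lambda_R-\eta_1}\Psi(y)\,dy,
\]
where $\eta_1=\dim\fn_0/r$ and $\Psi$ is a polynomial. Average $\Psi$ over $M$ and expand it in spherical polynomials. By \cite[Theorem VII.1.7]{FK}, the integral is a finite combination of the functions $\Gamma_\bn(\lambda_L)\Gamma_{\mathbf 0}(\lambda_R)/\Gamma_\bn(2\lambda_*)$.

So $I_\lambda/\gamma_\bk$ is holomorphic at all points with $\lambda_L,\lambda_R\notin\R$. It is also nonzero there. Indeed, as in Proposition~\ref{first}, each $c_\bm$ with $\bm\supset\bk$ is a value of $I_\lambda$, and $c_\bm\ne0$ at the given point for large $\bm$. Such points are dense in each line $\lambda_*=\mathrm{const}$.

By Theorem~\ref{continuation} and the formula for $c_\bk$, the family $\tilde\cF_\lambda$ can have poles only along these lines. Hence it is entire, and it does not vanish identically on any of them. Since $\tilde\cF_\lambda v=(c_\bk/\gamma_\bk)v$ for $v\in W$, its zeros lie on a locally finite union of these lines, and so form a discrete set. This completes the proof of Theorem~\ref{poles}.\qed

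\section{The remaining case $(E_{7(-25)},U(1)\times E_{6(-14)})$}\label{s7}

Here $\fp_2^+=\C\oplus\mathrm{Herm}(2,\mathbb O)^\C$, with variables $(x_{11},x)$, and $W=x_{11}^k\cP_\bl$ with $\bl=(l_1,l_2)$. The following formula is stated in \cite[Theorem 5.10(4)]{N1} under a conjecture on norms. We derive it from \eqref{recursion}.

\begin{Proposition}
Let $v\in\cP_\bl$ and $z=Q(w)x_{11}$, and let $\mathrm{Proj}_\bn$ be the projection onto $\cP_\bn$ in the variable $x$. Then
\[
F^\uparrow(w)(x_{11}^kv)=x_{11}^k\sum_{\bn\supset\bl}\frac{\mathrm{Proj}_\bn\big(e^{(x|z)}v(x)\big)}{(\lambda+k+l_1-3)_{n_1-l_1}\,(\lambda+k+l_2-7)_{n_2-l_2}} .
\]
\end{Proposition}

\begin{proof}
Put $X=(x|z)$, so that $N_\lambda(w)=2X$. Since $z$ has rank at most one, $(Q(x)z|z)=X^2$. The operator $\mathcal L$ with symbol $(Q(x)\zeta|\zeta)$ acts on $\cP_\bn$ by $n_1(n_1-1)+n_2(n_2-9)$, and $[\mathcal L,X]=2\partial_{Q(x)z}$.

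Let $\mu=\lambda+k-3$, and let $\mathcal D$ act on $\cP_\bn$ by $(\mu)_{n_1}(\mu-4)_{n_2}$. Multiplication by $X$ adds one box, so comparing eigenvalues gives $\mathcal DX\mathcal D^{-1}=\mu X+\partial_{Q(x)z}$.

The lowest weight of $x_{11}^p\cP_\bn$ shows that, up to a constant, $\omega_\lambda$ acts on it by
\[
p(p-8)+n_1^2+n_2(n_2-8)+\lambda(p+n_1+n_2).
\]
On the part of $G=x_{11}^ke^Xv$ of degree $j$ in $z$, we therefore have
\[
\omega_\lambda-\omega_\lambda(W)=\mathcal L-\mathcal L|_{\cP_\bl}+j(j+2\mu-1).
\]
It follows that
\[
(\omega_\lambda-\omega_\lambda(W))G=2x_{11}^ke^X\big(X^2+\mu X+\partial_{Q(x)z}\big)v=2\mathcal DX\mathcal D^{-1}G .
\]
Since $\mathcal D$ commutes with $\omega_\lambda$, the series $(\mu)_{l_1}(\mu-4)_{l_2}\mathcal D^{-1}G$ solves \eqref{recursion} with constant term $x_{11}^kv$. For generic $\lambda$ the solution is unique.
\end{proof}

\begin{thebibliography}{99}
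\bibitem{CS} A.~\v{C}ap and V.~Sou\v{c}ek, Curved Casimir operators and the BGG machinery, \emph{SIGMA} \textbf{3} (2007), 111.
\bibitem{FK} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.
\bibitem{H} S.~Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.
\bibitem{JV} H.~P.~Jakobsen and M.~Vergne, Restrictions and expansions of holomorphic representations, \emph{J. Funct. Anal.} \textbf{34} (1979), 29--53.
\bibitem{K1} T.~Kobayashi, Multiplicity-free theorems of the restrictions of unitary highest weight modules with respect to reductive symmetric pairs, \emph{Progr. Math.} \textbf{255} (2008), 45--109.
\bibitem{K2} T.~Kobayashi, A program for branching problems in the representation theory of real reductive groups, \emph{Progr. Math.} \textbf{312} (2015), 277--322.
\bibitem{KP1} T.~Kobayashi and M.~Pevzner, Differential symmetry breaking operators I, II, \emph{Selecta Math.} \textbf{22} (2016), 801--845, 847--911.
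\bibitem{KP2} T.~Kobayashi and M.~Pevzner, Inversion of Rankin--Cohen operators via holographic transform, \emph{Ann. Inst. Fourier} \textbf{70} (2020), 2131--2190.
\bibitem{Kr} B.~Kr\"otz, Formal dimension for semisimple symmetric spaces, arXiv:math/0004026.
\bibitem{KO} B.~Kr\"otz and G.~\'Olafsson, The $c$-function for non-compactly causal symmetric spaces, \emph{Invent. Math.} \textbf{149} (2002), 647--659.
\bibitem{N1} R.~Nakahama, Construction of intertwining operators between holomorphic discrete series representations, \emph{SIGMA} \textbf{15} (2019), 036.
\bibitem{N2} R.~Nakahama, Computation of weighted Bergman inner products on bounded symmetric domains and restriction to subgroups, \emph{SIGMA} \textbf{18} (2022), 033.
\bibitem{N3} R.~Nakahama, Computation of weighted Bergman inner products on bounded symmetric domains and Parseval--Plancherel-type formulas under subgroups, \emph{SIGMA} \textbf{19} (2023), 049.
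\bibitem{N4} R.~Nakahama, Computation of weighted Bergman inner products on bounded symmetric domains and restriction to subgroups II, arXiv:2406.01905.
\bibitem{N5} R.~Nakahama, Holographic and symmetry breaking operators of holomorphic discrete series representations for real rank 3 cases, \emph{RIMS K\^oky\^uroku} \textbf{2279}.
\bibitem{N6} R.~Nakahama, Holographic operators for the tensor products of the spaces of holomorphic functions on Hermitian symmetric spaces of tube type, arXiv:2603.21472.
\bibitem{OV} B.~{\O}rsted and J.~A.~Vargas, Symmetry breaking differential operators and discrete series, arXiv:2609.19082.
\bibitem{PZ} L.~Peng and G.~Zhang, Tensor products of holomorphic representations and bilinear differential operators, \emph{J. Funct. Anal.} \textbf{210} (2004), 171--192.
\bibitem{U} H.~Upmeier, $K$-invariant Hilbert modules and singular vector bundles on bounded symmetric domains, arXiv:2204.12444.
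\end{thebibliography}

\end{document}
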